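\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Surjective Fischer operators in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all complex polynomials $\psi$ in two variables for which the Fischer operator $q\mapsto\Delta(\psi q)$ is surjective on polynomials. This proves a conjecture of Tikaradze [arXiv:2104.02007], a special case of which was obtained by Shao and Zhan [arXiv:2608.29909]. The main step is a degree bound for Fischer decompositions, derived from the Skolem--Mahler--Lech theorem. It holds for homogeneous operators of any order, provided that $\psi$ has no characteristic direction at infinity.

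We also prove the analogs of the Khavinson--Shapiro conjecture for plane elasticity and, in every dimension, for the powers $\Delta^k$ with $k\geq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

We start with the definition of a Fischer operator. In the coordinates $z=x+iy$ and $w=x-iy$, the complex polynomials on the plane form the ring $S=\C[z,w]$. The Laplacian is $4\partial_z\partial_w$, and the space of harmonic polynomials is $\C[z]+\C[w]$. The Fischer operator of a nonconstant polynomial $\psi\in S$ is
$$F_\psi:S\to S,\qquad F_\psi(q)=\partial_z\partial_w(\psi q).$$
Since $\partial_z\partial_w$ maps $S$ onto itself, $F_\psi$ is surjective if and only if
\begin{equation}\label{E:Dec}
S=\psi S+\C[z]+\C[w].
\end{equation}
For square-free $\psi$, this says that on the complex curve $\psi=0$ every polynomial is the sum of a polynomial in $z$ and a polynomial in $w$. The operator $q\mapsto\Delta(\psi q)$ is defined in the same way in any number of variables (see \cite{Sha}).

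These operators govern the Dirichlet problem with polynomial data. On an ellipsoid that problem always has a polynomial solution, and Khavinson and Shapiro \cite{KS} conjectured that no other bounded domain has this property. Its reformulation in terms of surjective Fischer operators can be found in \cite{Ren16}. The subject of this article is the underlying algebraic question: for which $\psi$ does (\ref{E:Dec}) hold?

Chamberland and Siegel \cite{CS} conjectured that, for real $\psi$, surjectivity forces $\deg\psi\leq2$. Render \cite{Ren08} treated polynomials whose leading form has a nonconstant nonnegative factor. Lundberg and Render \cite{LR} obtained $\deg\psi\leq 2$ under the assumption that the decompositions $f=\psi q+h$ can be chosen with $\deg q\leq\deg f+C$. For complex $\psi$ there are exceptions, since $w-z^k$ satisfies (\ref{E:Dec}) for every $k$. Tikaradze \cite[Conjecture 1.2]{Tik} conjectured that (\ref{E:Dec}) holds only if $\psi$ has degree at most two or is linear in one of the variables $z,w$. Recently, Shao and Zhan \cite{SZ} proved this for the square-free divisors of the polynomials
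$$P(z)+Q(w)+czw,\qquad c\neq0,\quad \deg P=\deg Q\geq3.$$
That case was enough for them to prove the planar Khavinson--Shapiro conjecture for domains bounded by finitely many disjoint Jordan curves. Bounded planar domains are also treated in the preprints \cite{Ell,Harm}.

The difficulty is that a polynomial of low degree may agree on the curve with a harmonic polynomial of much higher degree. A dimension count gives nothing until such cancellations are under control. We control them with no assumption on reality, multiplicities or lower order terms, and obtain a complete classification.

\begin{theorem}\label{T:Main}
Let $\psi\in\C[z,w]$ be nonconstant. Then $F_\psi$ is surjective if and only if, possibly after interchanging $z$ and $w$, one of the following holds:
\begin{itemize}
\item[1.] $\psi=A(z)w+B(z)$, where $A\neq0$ and $\deg A\leq1$.
\item[2.] $\psi$ has degree two, its quadratic part is $c(w-s_1z)(w-s_2z)$ with $cs_1s_2\neq0$, and $s_1/s_2$ either equals $1$ or is not a root of unity.
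\end{itemize}
\end{theorem}

In particular, Tikaradze's conjecture is true. A real polynomial in $x,y$ has the same degree in $z$ as in $w$. Hence the theorem also contains the Chamberland--Siegel conjecture in the plane, whether or not the curve bounds a domain. The conjectures of \cite{KS,CS} for the Laplacian in dimensions $n\geq3$ are not settled here.

Theorem \ref{T:Main} is proved in Section \ref{S:Proof}, apart from the degree bound (Lemma \ref{L:Deg}), which is proved in Section \ref{S:Lem}. In Section \ref{S:Other} we apply the same bound to homogeneous operators of any order and to the Lam\'e system. We also treat there the polyharmonic Dirichlet problem in $\R^n$.

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We use weighted degrees. Given coprime positive integers $\alpha,\beta$, we grade $S$ by $\deg z=\alpha$ and $\deg w=\beta$. Let $S_N$ be the homogeneous component of degree $N$, and let $S_{\leq e}$ be the sum of the $S_N$ with $N\leq e$. Then
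\begin{equation}\label{E:Dim}
\dim S_N=\frac{N}{\alpha\beta}+O(1),\qquad N\to\infty.
\end{equation}
The \emph{leading form} $f^+$ of a nonzero polynomial $f$ is its homogeneous part of highest degree.

We examine three situations: $\psi^+$ is a monomial divisible by $zw$; $\psi$ defines a conic; and $\psi^+$ is coprime to $zw$. We then choose the weights so that one of them applies.

\subsection{Monomial leading forms}

\begin{prop}\label{P:Mon}
Suppose that, for some weights, $\psi^+=cz^aw^b$ with $a,b\geq1$. Then $F_\psi$ is surjective if and only if $a=b=1$.
\end{prop}

\begin{proof}
We have
$$\partial_z\partial_w(z^aw^b\cdot z^iw^j)=(a+i)(b+j)\,z^{a+i-1}w^{b+j-1}.$$
Thus $F_{\psi^+}$ is injective. It follows that, for $q\neq0$, the polynomial $F_\psi(q)$ is nonzero and
$$\deg F_\psi(q)=\deg q+\alpha(a-1)+\beta(b-1).$$
If $(a,b)\neq(1,1)$, the constant $1$ is not in the range. If $(a,b)=(1,1)$, then $F_\psi$ maps each finite dimensional space $S_{\leq e}$ injectively into itself, and so onto itself.
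\end{proof}

\subsection{Conics}

This case is classical, and we include it for completeness. The obstruction used below is a closed complex ``lightning bolt'' (see \cite{HS,Lun}).

\begin{prop}\label{P:Con}
Let $\psi$ have ordinary degree two and quadratic part $c(w-s_1z)(w-s_2z)$, where $cs_1s_2\neq0$. Then $F_\psi$ fails to be surjective if and only if $s_1/s_2$ is a root of unity different from $1$.
\end{prop}

\begin{proof}
Take $\alpha=\beta=1$. Suppose that $\psi^+$ divides a nonzero form $\lambda z^N+\mu w^N$. Then $s_1$ and $s_2$ are roots of $\lambda+\mu s^N$, counted with multiplicity. This polynomial has no multiple nonzero root, so $s_1\neq s_2$ and $(s_1/s_2)^N=1$. Consequently, if $s_1/s_2$ equals $1$ or is not a root of unity, then $F_{\psi^+}$ is injective. As in the previous proof, $F_\psi$ is then bijective on every $S_{\leq e}$.

Now let $s_1/s_2\neq1$ be a root of unity. The form $\psi^+$ is nondegenerate. After a translation, which does not affect (\ref{E:Dec}), we have $\psi=\psi^++c_0$. The linear involutions
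$$\sigma(z,w)=\big(z,(s_1+s_2)z-w\big),\qquad \sigma'(z,w)=\big((s_1^{-1}+s_2^{-1})w-z,w\big)$$
preserve $\psi$, have determinant $-1$, and interchange the lines $w=s_1z$ and $w=s_2z$. The map $\sigma'\sigma$ acts on these lines by the factors $s_2/s_1$ and $s_1/s_2$. Therefore $\sigma$ and $\sigma'$ generate a finite group $\mathcal G$.

The curve $\psi=0$ contains a point $\zeta$ with trivial stabilizer. Indeed, if $c_0=0$, we take $\zeta=(1,s_1)$. If $c_0\neq0$, the curve is an irreducible conic and is not covered by finitely many lines. The functional
$$f\mapsto\sum_{g\in\mathcal G}\det(g)\,f(g\zeta)$$
is nonzero on $S$. It vanishes on $\psi S$, on the $\sigma$-invariant polynomials $\C[z]$, and on the $\sigma'$-invariant polynomials $\C[w]$. Hence (\ref{E:Dec}) fails.
\end{proof}

\subsection{The degree bound}

We state the bound in the generality needed in Section \ref{S:Other}. Fix the weights, a polynomial $\psi$ of degree $m>0$, and integers $p,r\geq1$. For $1\leq i\leq r$, let $f_i\in S_{d_i}$ be nonzero, with $d_i>0$. Let $g_i(j)$ be a polynomial function of $j$ with values in $(S_{c_i})^p$, where $c_i\geq0$. Put
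\begin{equation}\label{E:H}
h_{i,j}=g_i(j)\,f_i^{\,j},\qquad H=\operatorname{span}\{h_{i,j}:1\leq i\leq r,\ j\geq0\}\subset S^p.
\end{equation}
The harmonic polynomials correspond to $p=1$, $r=2$, $f_1=z$, $f_2=w$ and $g_1=g_2=1$.

\begin{lemma}\label{L:Deg}
Assume that every $f_i$ is coprime to $\psi^+$. Then there is a constant $C$ with the following property. If $e\geq0$ and $F\in H+\psi S^p$ has degree at most $e$, then $F$ is congruent modulo $\psi S^p$ to a linear combination of the $h_{i,j}$ with $c_i+jd_i\leq e+C$.
\end{lemma}

We postpone the proof to Section \ref{S:Lem}. Once such a bound is available, one can count dimensions, as in \cite{LR}.

\begin{cor}\label{C:Count}
Suppose that the conclusion of Lemma \ref{L:Deg} holds and that $H+\psi S^p=S^p$. Then
$$\frac{pm}{\alpha\beta}\leq\sum_{i=1}^r\frac1{d_i}.$$
\end{cor}

\begin{proof}
We have $S_{\leq e}\cap\psi S=\psi S_{\leq e-m}$. By (\ref{E:Dim}), the image of $(S_{\leq e})^p$ in $S^p/\psi S^p$ has dimension $pme/(\alpha\beta)+O(1)$. It lies in the span of $e\sum_i 1/d_i+O(1)$ classes of elements $h_{i,j}$. Let $e\to\infty$.
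\end{proof}

\subsection{Finishing the proof of Theorem \ref{T:Main}}

We first prove sufficiency. Let $\psi=A(z)w+B(z)$. If $A$ is a nonzero constant, then already $S=\psi S+\C[z]$. If $\deg A=1$, take $\alpha=1$ and $\beta$ large. Then $\psi^+$ is a constant multiple of $zw$, and Proposition \ref{P:Mon} applies. Case 2 is covered by Proposition \ref{P:Con}.

Conversely, assume that $F_\psi$ is surjective. Suppose first that $\psi$ depends on one variable only, say $w$. A solution of $F_\psi(q)=1$ satisfies $\psi(w)\partial_zq=w+c(z)$ for some polynomial $c$. Hence $\psi$ is linear, and we are in case 1.

From now on, $\psi$ depends on both variables. Call the weights \emph{generic} if $\psi^+$ is a monomial. This excludes only finitely many ratios $\alpha/\beta$.

Suppose that $zw$ divides $\psi^+$ for some generic weights. By symmetry we may assume that $\beta\geq\alpha$. Proposition \ref{P:Mon} gives $\psi^+=czw$. Every other monomial of $\psi$ has degree less than $\alpha+\beta\leq2\beta$, so it is either $w$ or a power of $z$. We are again in case 1.

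It remains to consider the case where, for all generic weights, $\psi^+$ is a constant multiple of a power of $z$ or of $w$. Let $a,b\geq1$ be the degrees of $\psi$ in $z$ and in $w$. Taking $\alpha/\beta$ very large and then very small, we see that both $z^a$ and $w^b$ occur in $\psi$. Therefore
$$\deg\psi=\max(\alpha a,\beta b)$$
for all generic weights. By continuity in $\alpha/\beta$, this holds for all weights.

Choose the weights so that $\alpha a=\beta b$. This number is $m=\deg\psi$, and it is a multiple of $\alpha\beta$. The form $\psi^+$ contains both $z^a$ and $w^b$, so it is coprime to $zw$. Lemma \ref{L:Deg} and Corollary \ref{C:Count}, applied to the harmonic polynomials, yield
$$\alpha\beta\leq m\leq\alpha+\beta.$$
As $\alpha$ and $\beta$ are coprime, one of them equals $1$, say $\alpha=1$. Then either $m=\beta$, or $\beta=1$ and $m=2$. If $m=\beta$, then $\psi=cw+B(z)$, which is case 1. Otherwise $\psi$ is a quadratic polynomial containing both $z^2$ and $w^2$, and Proposition \ref{P:Con} puts it in case 2. This proves Theorem \ref{T:Main}.

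\section{Proof of Lemma \ref{L:Deg}}\label{S:Lem}

We show that if a certain fixed number of top terms of an element of $H$ cancel modulo $\psi$, then its lower terms can be changed so that the cancellation continues down to a fixed degree. We need the following form of the Skolem--Mahler--Lech theorem.

\begin{theorem}[\cite{Lech}]\label{T:SML}
Let $\gamma_1,\dots,\gamma_s$ be nonzero complex numbers such that no quotient $\gamma_i/\gamma_j$ with $i\neq j$ is a root of unity. Let $P_1,\dots,P_s$ be complex polynomials, not all zero. Then $\sum_iP_i(t)\gamma_i^t$ vanishes for only finitely many integers $t\geq0$.
\end{theorem}

Let $\delta$ be a common multiple of the $d_i$. We split each sequence $(h_{i,j})_j$ according to the residue of $j$ modulo $\delta/d_i$. Each subsequence again has the form (\ref{E:H}), with $f_i^{\delta/d_i}$ in place of $f_i$. We may therefore assume that $d_i=\delta$ for all $i$.

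The ring $S'=S[1/f_1]$ is a $\Z$-graded domain. Put
$$R=S'/\psi S',\qquad G=S'/\psi^+S'=\bigoplus_{N\in\Z}G_N,$$
and let $R_N\subset R$ be the image of the elements of degree at most $N$. Since $(\psi q)^+=\psi^+q^+$, we have $R_N/R_{N-1}=G_N$. Multiplication by $f_1$ maps $R_N$ isomorphically onto $R_{N+\delta}$, and $G_N$ isomorphically onto $G_{N+\delta}$.

\begin{prop}\label{P:G}
\begin{itemize}
\item[i)] Each $G_N$ is finite dimensional, and multiplication by $u_i=f_i/f_1$ is invertible on it.
\item[ii)] If the class of $F\in S$ belongs to $R_N$, then $F\in S_{\leq N}+\psi S$. In particular, $S/\psi S$ embeds in $R$.
\end{itemize}
\end{prop}

\begin{proof}
By coprimality, no $f_i$ is a zero divisor in $S/\psi^+S$. Hence this ring embeds in $G$, and multiplication by $u_i$ is injective on $G$. The space $G_N$ is the increasing union of the spaces $f_1^{-j}(S/\psi^+S)_{N+j\delta}$, whose dimensions are bounded by (\ref{E:Dim}). This proves i).

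If the class of $F$ is in $R_N$ and $\deg F>N$, then $F^+$ vanishes in $G$. Thus $\psi^+$ divides $F^+$ in $S$, and we can lower the degree of $F$ by subtracting an element of $\psi S$. Repeating this proves the first statement in ii). The second is the case $N=-1$.
\end{proof}

Let $V$ be the vector space with basis $e_{i,j}$, where $1\leq i\leq r$ and $j\geq0$. We grade it by $\deg e_{i,j}=c_i+j\delta$ and denote its components by $V_N$. Let $\Phi:V\to R^p$ send $e_{i,j}$ to the class of $h_{i,j}$. Then $\Phi(V_N)\subset(R_N)^p$.

Put $N_1=\max_ic_i$. We call a pair of integers $(N,l)$ \emph{admissible} if $l\geq1$ and $N-l+1\geq N_1$. For such a pair, $\Phi$ induces a map of finite dimensional spaces
$$\Phi_{N,l}:V_N\oplus V_{N-1}\oplus\dots\oplus V_{N-l+1}\longrightarrow(R_N/R_{N-l})^p.$$
Let $\kappa(N,l)$ be the dimension of its kernel.

\begin{prop}\label{P:Per}
There are an integer $L\geq1$ and a function $\kappa^*(N,l)$, defined for $N\in\Z$ and $l\geq1$ and $L$-periodic in $N$, such that:
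\begin{itemize}
\item[i)] $\kappa(N,l)\geq\kappa^*(N,l)$ for every admissible pair;
\item[ii)] for each fixed $l$, equality holds for all large $N$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Gamma\subset\C\setminus\{0\}$ be the multiplicative group generated by the eigenvalues of the $u_i$ on $G_0,\dots,G_{\delta-1}$. It is finitely generated, so its torsion subgroup has a finite order $\nu$. The group $\Gamma^\nu$ of $\nu$-th powers is torsion-free. Put $L=\nu\delta$. Note that $L$ does not depend on $l$.

Fix $l$ and a residue class modulo $L$. Let $N'$ be the smallest member of this class for which $(N',l)$ is admissible, and let $N=N'+Lt$ with $t\geq0$. We identify the domains of $\Phi_{N',l}$ and $\Phi_{N,l}$ by $e_{i,j}\mapsto e_{i,j+\nu t}$. This is a bijection of bases, because all the degrees involved are at least $N_1$. We identify the targets through multiplication by $f_1^{\nu t}$. Then $\Phi_{N,l}$ becomes the map
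$$e_{i,j}\longmapsto u_i^{\nu t}\,g_i(j+\nu t)\,f_i^{\,j}\in(R_{N'}/R_{N'-l})^p$$
between two spaces that do not depend on $t$.

Multiplication by $u_i$ preserves the filtration of $R$, so its eigenvalues on $R_{N'}/R_{N'-l}$ belong to $\Gamma$. By the Jordan decomposition, each matrix entry of $\Phi_{N,l}$ is given, for all $t\geq0$, by a finite sum
$$\sum_{\gamma\in\Gamma^\nu}P_\gamma(t)\,\gamma^t$$
with polynomial coefficients $P_\gamma$. The same is true of each minor. By Theorem \ref{T:SML}, a minor that does not vanish for all $t$ vanishes for only finitely many $t$. Hence the rank takes its maximal value for all large $t$. We define $\kappa^*(\cdot,l)$ on this residue class as the corresponding minimal dimension of the kernel.
\end{proof}

Theorem \ref{T:SML} gives no information on how the threshold in ii) depends on $l$. The next proposition supplies the uniformity that we need.

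Let $T(N,l)\subset V_N$ be the projection of $\ker\Phi_{N,l}$ to $V_N$. It consists of the top terms for which $l$ successive cancellations are possible. If $(N,l+1)$ is admissible, discarding the component in $V_{N-l}$ shows that
\begin{equation}\label{E:Mono}
T(N,l+1)\subset T(N,l).
\end{equation}

\begin{prop}\label{P:Stab}
There are integers $l_0\geq1$ and $N_0\geq N_1$ such that
$$T(N,l)=T(N,l_0)\qquad\text{whenever } l_0\leq l\leq N-N_0+1.$$
\end{prop}

\begin{proof}
Put $\tau(N,l)=\dim T(N,l)$ and $\kappa(N,0)=\kappa^*(N,0)=0$. The elements of $\ker\Phi_{N,l}$ whose component in $V_N$ is zero form $\ker\Phi_{N-1,l-1}$ (the zero space if $l=1$). Therefore
$$\tau(N,l)=\kappa(N,l)-\kappa(N-1,l-1).$$
Define
$$\tau^*(N,l)=\kappa^*(N,l)-\kappa^*(N-1,l-1).$$
This function is $L$-periodic in $N$, and for fixed $l$ it agrees with $\tau(N,l)$ when $N$ is large. By (\ref{E:Mono}), its values are nonnegative integers that do not increase with $l$. There are only $L$ residue classes, so there is $l_0$ such that
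$$\tau^*(N,l)=\tau^*(N,l_0)\qquad\text{for all } N \text{ and all } l\geq l_0.$$
We now apply Proposition \ref{P:Per} ii) to the finitely many $l\leq l_0$. It gives $N_0\geq N_1+l_0$ such that
$$\tau(N,l)=\tau^*(N,l)\qquad\text{for } N\geq N_0,\ 1\leq l\leq l_0.$$

We claim that
\begin{equation}\label{E:Ineq}
\tau(N,l)\leq\tau^*(N,l)\qquad\text{whenever } l\geq1 \text{ and } N-l+1\geq N_0.
\end{equation}
For $l\leq l_0$ there is equality. For $l>l_0$, (\ref{E:Mono}) gives
$$\tau(N,l)\leq\tau(N,l_0)=\tau^*(N,l_0)=\tau^*(N,l).$$

If $(N,l)$ satisfies the conditions in (\ref{E:Ineq}), then so do the pairs $(N-i,l-i)$ with $0\leq i<l$. Summing over these pairs and using Proposition \ref{P:Per} i), we obtain
$$\kappa(N,l)=\sum_{i=0}^{l-1}\tau(N-i,l-i)\leq\sum_{i=0}^{l-1}\tau^*(N-i,l-i)=\kappa^*(N,l)\leq\kappa(N,l).$$
Thus equality holds in every term. In particular, $\tau(N,l)=\tau^*(N,l)=\tau(N,l_0)$ for $l_0\leq l\leq N-N_0+1$. Together with (\ref{E:Mono}), this proves the proposition.
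\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Deg}]
At the cost of increasing $C$, we may assume that $e\geq N_0$. Choose $v\in V$ such that $\Phi(v)$ is the class of $F$. Then $\Phi(v)\in(R_e)^p$.

Suppose that the highest component $v_N$ of $v$ has degree $N\geq e+l_0$. Since $\Phi(v)\in(R_{N-l_0})^p$, we have $v_N\in T(N,l_0)$. By Proposition \ref{P:Stab}, $v_N\in T(N,N-N_0+1)$. That is, there is $v'\in V$ with the same highest component and with $\Phi(v')\in(R_{N_0-1})^p$. The element $v-v'$ has lower degree than $v$, and its image still lies in $(R_e)^p$. After finitely many such steps we arrive at a decomposition
$$v=v^{(1)}+v^{(2)},\qquad v^{(1)}\in\bigoplus_{N<e+l_0}V_N,\qquad \Phi(v^{(2)})\in Z:=\Phi(V)\cap(R_{N_0-1})^p.$$
The space $Z$ does not depend on $F$, and it is finite dimensional by Proposition \ref{P:G} ii). Hence it is contained in $\Phi\big(\bigoplus_{N\leq C'}V_N\big)$ for some constant $C'$. So the class of $F$ is the image of an element of degree at most $e+\max(l_0,C')$. Since $S/\psi S$ embeds in $R$, the lemma follows.
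\end{proof}

\section{The results for other operators}\label{S:Other}

In this section all degrees are ordinary ones.

\subsection{Homogeneous operators in the plane}

A homogeneous operator of order $r\geq1$ in two variables, with constant complex coefficients, factors as
$$Q(D)=D_1^{k_1}\cdots D_s^{k_s},\qquad k_1+\dots+k_s=r,$$
where the $D_i$ are pairwise nonproportional constant vector fields. Let $\ell_i$ be a nonzero linear form with $D_i\ell_i=0$. Its level lines are characteristic for $Q(D)$.

\begin{theorem}\label{T:Q}
Let $\psi\in S$ be nonconstant, and suppose that no $\ell_i$ divides $\psi^+$. Then there is a constant $C$ such that every nonzero $f\in\psi S+\ker Q(D)$ can be written as
$$f=\psi q+h,\qquad Q(D)h=0,\qquad \deg q\leq\deg f+C.$$
If the operator $q\mapsto Q(D)(\psi q)$ is surjective on $S$, then $\deg\psi\leq r$.
\end{theorem}

\begin{proof}
The homogeneous operators of order $N$ form the dual space of $S_N$. Under this duality, $S_N\cap\ker Q(D)$ is the annihilator of the multiples of $Q(D)$. An operator is a multiple of $Q(D)$ if and only if it is a multiple of each $D_i^{k_i}$. Hence $\ker Q(D)=\sum_i\ker D_i^{k_i}$.

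Choose linear forms $\ell_i'$ with $D_i\ell_i'=1$. Then $\ker Q(D)$ is spanned by the $r$ sequences
$$\big((\ell_i')^a\,\ell_i^{\,j}\big)_{j\geq0},\qquad 1\leq i\leq s,\quad 0\leq a<k_i.$$
The first statement now follows from Lemma \ref{L:Deg}. Surjectivity implies $S=\psi S+\ker Q(D)$, so the second follows from Corollary \ref{C:Count}.
\end{proof}

For $Q(D)=\Delta^k$ and such $\psi$, the degree bound assumed by Lundberg and Render \cite{LR} is therefore automatic in the plane. The hypothesis on $\psi^+$ cannot be omitted: for $\psi=\ell_1'-\ell_1^m$ we have $S=\psi S+\C[\ell_1]$ for every $m$.

\subsection{Plane elasticity}

The following standard facts let us pass from domains to polynomials (compare \cite{Ren16}). They are proved in the Appendix. By an ellipsoid we mean an open solid one.

\begin{prop}\label{P:Dom}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain on whose boundary some nonzero real polynomial vanishes. Then there is a nonconstant real polynomial $\psi$ such that:
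\begin{itemize}
\item[i)] if all derivatives of order less than $k$ of a real polynomial vanish on $\partial\Omega$, then it is divisible by $\psi^k$;
\item[ii)] if $\deg\psi\leq2$, then $\psi^+$ is a definite quadratic form, $\{\psi=0\}$ bounds an ellipsoid $E$, and $\Omega=E\setminus\partial\Omega$.
\end{itemize}
\end{prop}

Let $\mathcal Lu=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u$ be the Lam\'e operator, with $\mu>0$ and $\lambda+\mu>0$.

\begin{theorem}\label{T:Lame}
A bounded domain $\Omega\subset\R^2$ is the interior of an ellipse if and only if every polynomial vector field agrees on $\partial\Omega$ with a polynomial solution of $\mathcal Lu=0$.
\end{theorem}

\begin{proof}
Let $\psi$ be a quadratic polynomial defining an ellipse. The map $q\mapsto\mathcal L(\psi q)$ does not increase degrees, and it is injective by uniqueness in the Dirichlet problem. So it is surjective. Given $f$, we solve $\mathcal L(\psi q)=\mathcal Lf$ and take $u=f-\psi q$.

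Conversely, assume that $\Omega$ has the stated property. Applying it to a field that is not a solution, we find a nonzero polynomial vanishing on $\partial\Omega$. Let $\psi$ be given by Proposition \ref{P:Dom}. The Kolosov--Muskhelishvili formula \cite{Mus} represents each real solution on the plane as
$$u_1+iu_2=\varkappa\,\varphi(z)-z\,\overline{\varphi'(z)}-\overline{\chi(z)},\qquad \varkappa=\frac{\lambda+3\mu}{\lambda+\mu},$$
with $\varphi$ and $\chi$ entire. Taking homogeneous parts, we see that for a polynomial solution the pair $(u_1+iu_2,u_1-iu_2)$ belongs to the span $H\subset S^2$ of the four sequences
$$z^j\big(\varkappa z,-(j+1)w\big),\qquad w^j\big(-(j+1)z,\varkappa w\big),\qquad z^j(0,1),\qquad w^j(1,0).$$
By Proposition \ref{P:Dom} i) and complex linearity, $S^2=H+\psi S^2$.

Since $\psi$ is real, $\psi^+$ is either coprime to $zw$ or divisible by $zw$. In the first case Lemma \ref{L:Deg} applies. In the second case its conclusion holds with $C=0$, because no nonzero homogeneous element of $H$ is divisible by $zw$. Indeed, in degree $N\geq2$ such an element is determined by the coefficients of $z^N$ and $w^N$ in its two components. In both cases Corollary \ref{C:Count} gives $2\deg\psi\leq4$.

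Thus $\Omega=E\setminus\partial\Omega$, where $E$ is the interior of the ellipse $\psi=0$. The polynomial solution with datum $(\psi,0)$ is divisible by $\psi$, so it is zero by uniqueness in $E$. Hence $\psi=0$ on all of $\partial\Omega$, and $\Omega=E$.
\end{proof}

\subsection{The polyharmonic Dirichlet problem in $\R^n$}

For $\Delta^k$ with $k\geq2$, the boundary conditions make $\psi$ appear to a power at least two. This rules out cancellation of leading terms, so Lemma \ref{L:Deg} is not needed and the dimension may be arbitrary. The orthogonality argument we use is due to Brelot and Choquet \cite{BC} and Render \cite{Ren08}.

\begin{theorem}\label{T:Poly}
Let $n\geq2$ and $k\geq2$, and let $\Omega\subset\R^n$ be a bounded domain. For a real polynomial $f$, consider the problem
\begin{equation}\label{E:Poly}
\Delta^ku=0,\qquad \partial^\gamma(u-f)=0\ \text{ on }\partial\Omega\ \text{ for }|\gamma|<k.
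\end{equation}
The following are equivalent:
\begin{itemize}
\item[1.] $\Omega$ is an ellipsoid.
\item[2.] Problem (\ref{E:Poly}) has a polynomial solution for every $f$.
\item[3.] Problem (\ref{E:Poly}) has a polynomial solution for $f=|x|^{2k}$.
\end{itemize}
\end{theorem}

\begin{proof}
We first recall why a nonzero real form $Y$ with $\Delta^kY=0$ has no nonnegative factor $a$ of degree at least $2k$. On the unit sphere, $Y$ is a sum of spherical harmonics of degrees greater than $\deg Y-2k$. If $Y=ab$, then $\deg b\leq\deg Y-2k$. Integrating over the sphere gives $\int ab^2=\int Yb=0$, which is impossible.

Let $\Omega$ be an ellipsoid, defined by a quadratic polynomial $\psi$ with $\psi^+\geq0$. By the preceding paragraph, $q\mapsto\Delta^k(\psi^kq)$ is injective and preserves degrees. It is therefore surjective, and (\ref{E:Poly}) has a solution of the form $f-\psi^kq$. Thus 1 implies 2, which in turn implies 3.

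Assume 3. We may take the solution $u$ to be real. Put $F=|x|^{2k}-u$, so that $\Delta^kF$ is a nonzero constant. Proposition \ref{P:Dom} gives $F=\psi^kq$. If $\deg\psi\geq3$, then $\deg F>2k$, and hence $\Delta^kF^+=0$. But $F^+$ has the nonnegative factor $(\psi^+)^{2\lfloor k/2\rfloor}$, whose degree is at least $6\lfloor k/2\rfloor\geq2k$. This is a contradiction.

So $\deg\psi\leq2$, the form $\psi^+$ is definite, and $\Omega=E\setminus\partial\Omega$. The same argument, with the factor $\pm(\psi^+)^k$, shows that $q$ is a nonzero constant. Then $F$ has no zeros in $E$, so $E$ does not meet $\partial\Omega$. Hence $\Omega=E$.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Proposition \ref{P:Dom}}

Call a set \emph{negligible} if its $(n-1)$-dimensional Hausdorff measure is zero. We use two standard facts. The common real zeros of two coprime polynomials form a negligible set. Removing a relatively closed negligible set from a domain leaves a connected dense subset.

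Take a nonzero real polynomial vanishing on $\partial\Omega$. Let $\psi$ be the product of those of its distinct irreducible real factors $P$ for which $\partial\Omega\cap\{P=0\}$ is not negligible. Then $\partial\Omega\setminus\{\psi=0\}$ is negligible.

Let $F\neq0$ be as in i), and write $F=P^jF_1$, where $P$ is an irreducible factor of $\psi$ that does not divide $F_1$. There is a point of $\partial\Omega\cap\{P=0\}$ at which $F_1\neq0$ and $\nabla P\neq0$. At this point $F$ vanishes to order exactly $j$. Hence $j\geq k$, which proves i).

Let $E$ be any component of $\{\psi\neq0\}$ that meets $\Omega$. Such a component exists because $\Omega$ is open. The set $E\setminus\partial\Omega$ is connected and meets $\Omega$, so it is contained in $\Omega$. It is also dense in $E$. Hence $E$ is bounded, and in particular $\psi$ is nonconstant.

Suppose that $\deg\psi\leq2$. The polynomial $\psi$ has an extremum in $E$, so its Hessian is semidefinite. A null vector of the Hessian would give a whole line in $E$ through the extremum. Therefore $\psi^+$ is a definite quadratic form, and $E$ is the ellipsoid bounded by $\{\psi=0\}$. The exterior of $E$ is an unbounded component of $\{\psi\neq0\}$, so it does not meet $\Omega$. As $\Omega$ is open, we obtain $\Omega\subset E$, and thus $\Omega=E\setminus\partial\Omega$. This proves ii). \qed

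\end{document}
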